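\documentclass{amsart}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\Bbbk}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\us}[1]{{{\uparrow}#1}}
\newcommand{\ds}[1]{{{\downarrow}#1}}
\newcommand{\free}{\K\langle \xi,\xi'\rangle}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

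\title[Relative homological algebra of tame modules is wild]{Relative homological algebra of tame persistence modules is wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Many barcodes proposed for multiparameter persistence are obtained by resolving a representation of $\R^n$ relative to a class of simple building blocks, such as free modules, hooks, or spreads.
This works for finitely presented representations.
The persistent homology of a generic smooth map is typically only tame in the sense of Miller, and Blanchette, Desrochers, Hanson, and Scoccola asked whether finite spread-resolutions exist on a suitable category of tame representations.
We answer this question and the corresponding one for arbitrary building blocks.
Finite spread-resolutions exist for representations with finitely many axis-parallel boundaries, and fail once a single curved boundary is allowed; they also fail for an open set of smooth maps to $\R^2$.
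Our main theorem shows that a different choice of blocks does not help: for $n\geq 2$, every class of tame representations that is invariant under reparametrization of the axes and approximates all piecewise linear representations is wild.
Among categories presented by compactly generated upsets, only the finitely presented one has an invariant relative homological algebra that is not wild.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and problem statement}
All vector spaces are over a fixed field $\K$.

\smallskip\noindent\textbf{Relative resolutions.}
A representation of the poset $\R^n$, or persistence module, is a functor from $\R^n$ to vector spaces.
For $n\geq 2$ the indecomposables are too complicated to serve as the bars of a barcode \cite{BL22}.
One response is to fix a manageable class $\cx$ of representations and to resolve all others by members of $\cx$ \cite{BOO21,AENY23,BBH24,BOOS24,CGRST}.
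The first step of such a resolution is an \emph{$\cx$-approximation} of $M$.
In this paper this means a surjection $Y\to M$, with $Y$ a finite direct sum of members of $\cx$, through which every morphism from a member of $\cx$ to $M$ factors.
One then approximates the kernel and continues.

The classes in use include the free modules, the hooks, and the \emph{spread representations} (indicator representations of convex, connected subsets, also called interval modules).
Their definitions refer to the order of $\R^n$ and not to the scales on its axes.
Accordingly, we call a class \emph{invariant} if it is closed under pullback along \emph{reparametrizations}, that is, along products $g_1\times\cdots\times g_n$ of increasing piecewise linear homeomorphisms of $\R$ with finitely many pieces.

\smallskip\noindent\textbf{The finitely presented case.}
For finitely presented representations, spread-resolutions are now well understood.
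They are finite over finite posets \cite{AENY23}.
Blanchette, Desrochers, Hanson, and Scoccola \cite{BDHS25} proved that they exist and are finite over $\R^n$, and that their length over a product of a fixed finite poset with a finite chain is bounded independently of the chain.
Aoki \cite{Aok26} then gave an exact formula for the spread-global dimension of any finite connected poset.

\smallskip\noindent\textbf{Tame representations.}
In geometric examples, homology classes are born and die along curves, and finite presentability fails.
The appropriate finiteness condition is Miller's tameness \cite{Mil20}.
Following \cite{BDHS25}, we call a representation \emph{m-tame} if it is the cokernel of a morphism between finite direct sums of indicator representations of upsets.
The sublevel set homology of a generic smooth map from a closed manifold to $\R^2$ is m-tame \cite{BK23}.
Miller \cite{Mil20} and Waas \cite{Waa24} construct Abelian categories of such representations, using piecewise linear, semialgebraic, or subanalytic upsets.

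Question~2 of \cite{BDHS25} asks for a suitable category of m-tame representations, larger than the finitely presented one, in which every object has a finite spread-resolution.
Behind it is a more basic problem: does \emph{any} manageable class of building blocks resolve the representations that come from geometry?

\subsection{Contributions}
An \emph{upset family} is a set $\cu$ of upsets of $\R^n$ that contains the principal upsets and is closed under binary intersections.
We write $\rep_\cu$ for the full subcategory of cokernels of morphisms between finite direct sums of the representations $\K_U$ with $U\in\cu$.
The principal upsets give the category $\rep\R^n$ of finitely presented representations.

A \emph{box} is a product of compact intervals.
A subset of $\R^n$ is \emph{rectilinear} if it is a finite union of products of arbitrary intervals, and \emph{locally rectilinear} if its intersection with each box is rectilinear.
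For instance, $\{x+y\geq 0\}$ is not locally rectilinear.

In Section~\ref{sec:wild} we specify a seven-element subset $Q$ of the plane, whose Hasse diagram has two independent cycles.
We also define an additive functor $\Psi$ from $\rep Q$ to modules over the free algebra $\free$, which extracts the monodromy around these cycles.
We call a class $\cx$ \emph{wild} if, with $Q$ placed in some coordinate plane of $\R^n$, every finite-dimensional $\free$-module is a quotient of $\Psi(Y|_Q)$ for a finite direct sum $Y$ of members of $\cx$.

The restrictions of a wild class to the fixed poset $Q$ have indecomposable summands of unbounded dimension.
Over $\mathbb{C}$, there is no $m$ for which these summands fit into countably many $m$-parameter families (Lemma~\ref{lem:wild}).
Our main result is the following.

\begin{theoremx}\label{thm:wild}
Let $\cu$ be an upset family containing an upset whose closure is not locally rectilinear.
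Let $\cx$ be an invariant class of m-tame representations.
If every object of $\rep_\cu$ has an $\cx$-approximation, then $\cx$ is wild.
\end{theoremx}

The hypothesis involves only the first step of a resolution, and places no restriction on the shape or the dimension of the members of $\cx$.

\begin{corollaryx}\label{cor:exact}
Let $n\geq 2$, and consider the Abelian category \cite[Thm.~1.1]{Waa24} of representations of $\R^n$ encoded by closed piecewise linear, semialgebraic, or finitely subanalytic upsets.
If an exact structure on this category is preserved by reparametrizations and has enough projectives, then its class of projectives is wild.
\end{corollaryx}

Our second result answers \cite[Question~2]{BDHS25}.
A representation is \emph{rectilinear} if it is the pullback of a finite-dimensional representation along a product of monotone surjections from $\R$ onto finite chains.

\begin{theoremx}\label{thm:spread}\leavevmode
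\begin{enumerate}
\item The rectilinear representations form an Abelian category of m-tame representations strictly containing $\rep\R^n$.
Each of them has a finite spread-resolution with rectilinear terms.
\item If an upset family $\cu$ has a member that is not locally rectilinear, then some object of $\rep_\cu$ of pointwise dimension at most two has no spread-approximation.
This holds even if only morphisms from finitely presented spreads are required to factor.
\end{enumerate}
\end{theoremx}

Thus the answer is positive, but within any box all that can be gained is the freedom to make boundaries open or closed.
If this freedom is removed, the two theorems characterize finite presentability.

\begin{corollaryx}\label{cor:dichotomy}
Let $\cu$ be an upset family whose members are generated by compact sets. The following are equivalent:
\begin{enumerate}
\item $\rep_\cu=\rep\R^n$.
\item Every object of $\rep_\cu$ has a finite spread-resolution.
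\item Some invariant class of m-tame representations that is not wild provides approximations of all objects of $\rep_\cu$.
\end{enumerate}
\end{corollaryx}

For spreads, the failure cannot be avoided by perturbing a smooth filtration.

\begin{theoremx}\label{thm:smooth}
Let $\Sigma$ be a closed, connected smooth manifold of dimension at least two.
There is a non-empty, $C^2$-open set of smooth maps $f:\Sigma\to\R^2$ for which the representation $p\mapsto H_0(f^{-1}(\ds p);\K)$ has no spread-approximation.
\end{theoremx}

Finally, the obstruction is also visible among finitely presented representations.
The \emph{size} of an m-tame representation is the least total number of upsets, counted with multiplicity, in a presentation of it.

\begin{theoremx}\label{thm:discrete}
Let $n\geq 2$, and let $\cx$ be an invariant class of m-tame representations that is not wild and provides approximations of all objects of $\rep\R^n$.
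There are $c>0$ and finitely presented representations $M_1,M_2,\dots$ of bounded size such that the domain of every $\cx$-approximation of $M_r$ has size at least $cr-1$.
\end{theoremx}

The representation $M_r$ is obtained from one fixed piecewise linear representation by replacing a slanted boundary with a staircase of $r$ steps.

\subsection{Open questions}
Our proof uses non-affine reparametrizations, so it does not apply to classes defined through, say, linear convexity.

\begin{question}
For piecewise linear representations, does Theorem~\ref{thm:wild} remain true if $\cx$ is only closed under translations and rescalings of the axes?
\end{question}

In Example~\ref{eg:basic}, infinitely many spreads are needed, but they form a one-parameter family.

\begin{question}
Does every semialgebraic representation of $\R^2$ have a spread-resolution whose terms are infinite direct sums indexed by semialgebraic families?
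\end{question}

Theorem~\ref{thm:spread} also leaves open the case of upsets that are locally rectilinear but not rectilinear, whose corners escape to infinity.

\subsection{Overview of the approach and structure of the paper}
Section~\ref{sec:background} fixes notation, defines $\Psi$, and introduces ladders, the combinatorial trace of a curved boundary.
Section~\ref{sec:spreads} proves Theorems~\ref{thm:spread} and~\ref{thm:smooth}.

In Section~\ref{sec:attained} we associate to $\cx$ a class of representations of finite two-dimensional grids, which we call attained.
The central step, Proposition~\ref{prop:toggle}, shows that curved boundaries force this class to be closed under a local operation: replacing the value at one vertex by the colimit of the values below it.
The idea is that a vertex can be placed anywhere along a curved boundary, while an m-tame approximation changes only boundedly many times along a horizontal line.
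At some position, the vertex can therefore be pushed across the boundary without changing the approximation on the rest of the grid.

In Section~\ref{sec:wildness} we iterate this operation, starting from a single projective, to construct representations that wind around the two cycles of $Q$ in all possible orders.
Lifting them to a finite-dimensional approximation gives Theorem~\ref{thm:wild}.
Appendix~\ref{sec:appendix} proves the existence of ladders.

\subsection{Related work and other remarks}
Theorem~\ref{thm:spread}(1) is proved by the adjunction argument of \cite{BDHS25}, which builds on \cite{BBH23}; see also \cite{AT25}.
Particular classes were already known to lack approximations: see \cite[Ex.~7.26]{BBH23} for finitely presented upsets of $\R^2$, and an example of Aoki, recorded in \cite{BDHS25}, for spreads of a semilattice that is not a grid.
We know of no earlier obstruction that applies to all invariant classes.

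Ladders are instances of the order property of model theory, and Appendix~\ref{sec:appendix} adapts a standard argument with indiscernible sequences \cite{She90}.
The functor $\Psi$ is a two-variable analogue of the regular part of a linear relation \cite{GP68}.

\begin{rem}
Theorem~\ref{thm:wild} cannot be strengthened to say that all approximations split.
Let $\K$ be finite, and let $\K[M]$ be the reduced linearization of the diagram of pointed sets underlying $M$.
If $M$ is m-tame, then it is pulled back from a finite poset, so $\K[M]$ is m-tame too.
By adjunction, the counit $\K[M]\to M$ is an approximation by the invariant class of all such linearizations.
It does not always split, since not every representation of a finite grid is a summand of a linearization \cite{BBOS25}.
\end{rem}

\section{Background}\label{sec:background}

\subsection{Conventions}
For a finite poset $P$, we let $\rep P$ be the category of finite-dimensional representations.
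For a monotone map $f$, we write $f^*$ for restriction along $f$ and $f_!$ for its left adjoint, so that $(f_!N)(q)=\colim_{f(p)\leq q}N(p)$.
The indicator representation of a convex set $S$ is $\K_S$.
We write $p\ll p'$ if every coordinate of $p$ is strictly smaller than the corresponding coordinate of $p'$.

We let $\cx^\oplus$ be the class of finite direct sums of members of $\cx$.
A \emph{spread-approximation} is an approximation by the class of all spread representations.
A \emph{finite spread-resolution} is an exact sequence $0\to C_m\to\cdots\to C_0\to M\to 0$ in which each $C_k$ is a spread-approximation of its image.
Every object of $\rep P$, for $P$ finite, has one \cite[Prop.~4.5]{AENY23}.

The next lemma is the main way in which tameness is used.

\begin{lem}\label{lem:breaks}
If $Y$ has size $h$ and $p_1\leq\cdots\leq p_r$, then at most $h$ of the maps $Y(p_l)\to Y(p_{l+1})$ fail to be isomorphisms.
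\end{lem}
\begin{proof}
The map is an isomorphism if $p_l$ and $p_{l+1}$ lie in the same upsets of a presentation, and the chain enters each upset at most once.
\end{proof}

\subsection{Ladders}
Given coordinates $i\neq j$, we write points of $\R^n$ as $(x,y,z)$, where $x$ is the $i$th coordinate, $y$ is the $j$th, and $z\in\R^{n-2}$ collects the others.

\begin{defn}
A \emph{ladder} of length $r$ for an upset $U$ in a box $B$ consists of numbers $x_1<\cdots<x_r$ and $y_1>\cdots>y_r$ and a point $z\in\R^{n-2}$, such that all the points $(x_l,y_k,z)$ lie in $B$ and
\[
(x_l,y_k,z)\in U\iff k\leq l.
\]
It is \emph{thick} if the same conditions also hold with $z$ replaced by some $z'\gg z$.
For $n=2$, every ladder is thick.
\end{defn}

The following is proved in Appendix~\ref{sec:appendix}.

\begin{lem}\label{lem:ladder}
If an upset $U$ is not locally rectilinear, then there are coordinates $i\neq j$ and a box in which $U$ has ladders of every length.
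If the closure of $U$ is not locally rectilinear, the same conclusion holds with thick ladders.
\end{lem}

\subsection{Wild classes}\label{sec:wild}
Let $Q\subseteq\R^2$ consist of the points
\[
\begin{array}{llll}
a=(1,5),&b=(2,4),&c=(3,7),&d=(6,6),\\
a'=(5,1),&b'=(4,2),&c'=(7,3).&
\end{array}
\]
Its strict relations are $a,b<c$, then $a',b'<c'$, and $a,b,a',b'<d$.
We call the four relations
\[
a<c,\qquad b<d,\qquad a'<c',\qquad b'<d
\]
\emph{marked}, and use the same word for the corresponding structure maps.

Representations with surjective marked maps are closed under sums and quotients.
Hence each $Z\in\rep Q$ has a largest subrepresentation $tZ$ with surjective marked maps.
Dually, $tZ$ has a largest quotient $\bar Z$ with injective marked maps.
The marked maps of $\bar Z$ are bijective, and $Z\mapsto\bar Z$ is an additive functor.
Writing $\bar Z_{uw}$ for the structure map of $u<w$, we define $\Psi(Z)$ to be the vector space $\bar Z(d)$ with the operators
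\[
\xi=\bar Z_{ad}\,\bar Z_{ac}^{-1}\,\bar Z_{bc}\,\bar Z_{bd}^{-1},
\qquad
\xi'=\bar Z_{a'd}\,\bar Z_{a'c'}^{-1}\,\bar Z_{b'c'}\,\bar Z_{b'd}^{-1}.
\]

Conversely, a finite-dimensional $\free$-module $V$ gives a representation $\Phi(V)$ of $Q$.
It has value $V$ everywhere, with $\xi$ on $a<d$, with $\xi'$ on $a'<d$, and with identities on the other relations.
Clearly $\Psi\Phi(V)=V$.

The next lemma is not needed for Theorem~\ref{thm:wild}; it explains the word ``wild''.
An \emph{$m$-parameter family} is a family of representations of $Q$ whose matrix entries are regular functions on an affine variety of dimension at most $m$.

\begin{lem}\label{lem:wild}
Let $\cx$ be wild, and let $\mathcal{Z}$ be the class of indecomposable summands of the restrictions $Y|_Q$ with $Y\in\cx$.
\begin{enumerate}
\item Every finite-dimensional simple $\free$-module is a quotient of $\Psi(Z)$ for some $Z\in\mathcal Z$. In particular, $\dim Z(d)$ is unbounded on $\mathcal Z$.
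\item If $\K$ is uncountable and algebraically closed, then for no $m$ is $\mathcal Z$ covered, up to isomorphism, by countably many $m$-parameter families.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The functor $\Psi$ is additive, and a simple quotient of a direct sum is a quotient of one of the summands.
There are simple modules of every dimension, given by a nilpotent Jordan block and its transpose.

(2) Countably many families are defined over a countable subfield $\K_0$.
Each member $Z$ is then defined over an algebraically closed subfield of transcendence degree at most $m$ over $\K_0$.
The functor $\Psi$ is computed by iterating images, preimages, intersections, sums, and quotients, so it commutes with extension of scalars.
Hence the eigenvalues of $\xi$ on $\Psi(Z)$ lie in that subfield.
Now let $\xi$ be diagonal with $m+1$ entries algebraically independent over $\K_0$, and let $\xi'$ permute the basis cyclically.
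This simple module contradicts (1).
\end{proof}

\section{Spread-approximations of m-tame representations}\label{sec:spreads}

In this section we prove Theorems~\ref{thm:spread} and~\ref{thm:smooth}.

\subsection{Rectilinear representations}

\begin{proof}[Proof of Theorem~\ref{thm:spread}(1)]
Let $\pi:\R^n\to G$ be a product of monotone surjections onto finite chains.
For $q\in G$, the set $\pi^{-1}(\ds q)$ is closed under joins, and $\pi^{-1}(q)$ is cofinal in it.
It follows that $\pi_!\pi^*\cong\mathrm{id}$, so the exact functor $\pi^*$ is fully faithful.
It also follows that $\pi_!\K_U=\K_{\us{\pi(U)}}$ for every upset $U$, compatibly with inclusions.

A spread representation $\K_S$ of $\R^n$ is the cokernel of $\K_{\us S\setminus S}\to\K_{\us S}$.
Since $\pi_!$ is right exact, $\pi_!\K_S$ is the indicator representation of a convex subset of $G$, and hence a finite direct sum of spread representations.
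In the other direction, the preimage of a spread of $G$ is convex, and it is connected because $\pi^*$ is fully faithful.
By adjunction, $\pi^*$ therefore preserves spread-approximations.
Applying it to a finite spread-resolution of $N\in\rep G$ gives one of $\pi^*N$.

Any two rectilinear representations are pulled back along a common $\pi$, so they form an Abelian category.
They are m-tame, as one sees by pulling back a projective presentation.
They include all finitely presented representations, and also $\K_{\{0\}}$, which is not finitely presented.
\end{proof}

\subsection{An obstruction}

\begin{lem}\label{lem:obstruction}
Let $\omega:M\to\K_{\R^n}$ be a morphism that is an isomorphism at points $a_1,\dots,a_r$ and $b_1,\dots,b_r$.
Suppose that the elements $\omega^{-1}(1)$ of $M(a_k)$ and of $M(b_l)$ have the same image in $M(a_k\vee b_l)$ if and only if $k\leq l$.
Let $C\to M$ be a morphism from a direct sum of spread representations, through which all morphisms from finitely presented spread representations factor.
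Then $C$ has at least $r$ summands.
\end{lem}
\begin{proof}
Let $S_k=\us{a_k}\cup\us{b_k}$.
The representation $\K_{S_k}$ has generators at $a_k$ and $b_k$, and one relation identifying them at $a_k\vee b_k$.
So the inclusion $\K_{S_k}\to\K_{\R^n}$ factors through $M$, and hence through $C$.
Choose a summand $\K_T$ of $C$ for which the composite $\K_{S_k}\to\K_T\to M\to\K_{\R^n}$ is non-zero.

By connectedness, a non-zero morphism from a spread representation to $\K_{\R^n}$ is multiplication by a single non-zero scalar on the whole spread.
Thus $S_k\subseteq T$, and we may rescale $\K_T\to M$ so that its composite with $\omega$ is the identity on $T$.

Suppose that the same summand is chosen for $k<l$.
Then $a_l,b_k\in T$, and $\K_T\to M$ sends $1$ to $\omega^{-1}(1)$ at both points.
By naturality, these two elements have the same image in $M(a_l\vee b_k)$, a contradiction.
\end{proof}

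\begin{proof}[Proof of Theorem~\ref{thm:spread}(2)]
By Lemma~\ref{lem:ladder}, some $U\in\cu$ has ladders of every length in a box, in coordinates $i,j$.
Let $o$ be the least corner of the box, let $e_i,e_j$ be the standard basis vectors, and set
\[
M=\coker\Big(\K_{U\cap\us o}\xrightarrow{(1,-1)}\K_{\us{(o-e_i)}}\oplus\K_{\us{(o-e_j)}}\Big).
\]
The sum of the two inclusions induces $\omega:M\to\K_{\R^n}$.
Given a ladder of length $r$, put $a_k=(o_i-1,y_k,z)$ and $b_l=(x_l,o_j-1,z)$.
Then $a_k\vee b_l=(x_l,y_k,z)$, so Lemma~\ref{lem:obstruction} applies.
Since $r$ is arbitrary, no finite sum of spread representations suffices.
\end{proof}

\begin{eg}\label{eg:basic}
Filter an edge over $\R^2$ by letting its vertices appear at $(-1,0)$ and $(0,-1)$, and its interior along the segment from $(0,1)$ to $(1,0)$.
The zeroth homology is the representation $M$ above.
The upsets generated by $(-1,1-s)$ and $(s,-1)$, for $0\leq s\leq 1$, all map to $M$, and no two of them can be served by the same spread.
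\end{eg}

\subsection{Smooth maps}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Write $\Sigma_p=f^{-1}(\ds p)$. Consider the following $C^2$-open conditions on $f=(f_1,f_2)$.
\begin{enumerate}
\item[(i)] Each $f_e$ attains its minimum at a single, nondegenerate point $m_e$, and $f(m_e)\ll(-2,-2)$.
\item[(ii)] Neither $f_1$ nor $f_2$ has a critical value in $[-2,2]$.
\item[(iii)] The points $m_1,m_2$ are joined by a path in $\{f\ll(1,1)\}$, and lie in different connected components of the compact set $\Sigma_{(-1,-1)}$.
\end{enumerate}

\smallskip\noindent\emph{The conditions can be satisfied.}
Take a Morse function $g$ whose critical points in $\{g\leq0\}$ are two minima of equal value, and a point of index one and value $0$ at which their components merge.
Near the latter, write $g=-u^2+|w|^2$, where $w$ has $\dim\Sigma-1\geq1$ coordinates.
Choose a smooth function $h$ that equals $w_1$ near this point and takes different values at the two minima.

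For small $\epsilon>0$, the functions $g\pm\epsilon h$ have unique, nondegenerate global minima, one in each component of $\{g<0\}$.
Their critical value near the saddle is $-\epsilon^2/4$, so $0$ is a regular value of both.
A path between the minima that crosses the saddle along the $u$-axis, and otherwise stays in $\{g<0\}$, lies in $\{g+\epsilon|h|\leq0\}$ for small $\epsilon$.
Hence $f=\lambda(g+\epsilon h,g-\epsilon h)$ satisfies (i)--(iii) for large $\lambda$.

\smallskip\noindent\emph{The merging locus is not rectilinear.}
Let $f$ satisfy (i)--(iii), and let $U$ be the upset of those $p$ for which $m_1,m_2$ lie in the same path component of $\Sigma_p$.
It contains $[1,2]^2$ and is disjoint from $[-2,-1]^2$.
Suppose that $U\cap[-2,2]^2$ is rectilinear.
Then there are two adjacent open rectangles in $[-2,2]^2$, one inside $U$ and one outside.
By symmetry, assume that their common side is $\{t\}\times J$.

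By (ii) and Sard's theorem, some $s$ in the interior of $J$ is a regular value of $f_2$ on the hypersurface $\{f_1=t\}$.
Then $\{f_2\leq s\}$ is a compact manifold with boundary, and $t$ is a regular value of $f_1$ both on it and on its boundary.
So $\Sigma_{(t-\eta,s)}\to\Sigma_{(t+\eta,s)}$ is a homotopy equivalence for small $\eta>0$, a contradiction.
By Lemma~\ref{lem:ladder-box}, $U$ has ladders of every length in $[-2,2]^2$.

\smallskip\noindent\emph{Conclusion.}
By (i), there is $x_-<-2$ such that $\{f_1\leq x_-\}$ is a disc around $m_1$ on which $f_2<-2$.
Choose $y_-$ symmetrically.
Lemma~\ref{lem:obstruction} applies to every ladder, with $\omega$ the augmentation, $a_k=(x_-,y_k)$, and $b_l=(x_l,y_-)$.
\end{proof}

\section{Attained representations}\label{sec:attained}

In this section and the next, $\cx$ is an invariant class of m-tame representations such that every finitely presented representation has an $\cx$-approximation.
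We fix coordinates $i\neq j$ and write points as $(x,y,z)$.
A \emph{grid} is a product $G=G_1\times G_2$ of two non-empty finite chains, and a \emph{grid map} is a product of two monotone maps.

\subsection{Frames}

\begin{defn}
A \emph{frame} $\phi$ for a grid $G$ consists of:
\begin{itemize}
\item a set $\Omega=I_1\times I_2\times Z\subseteq\R^n$, where $I_1$, $I_2$, and the $n-2$ factors of $Z$ are non-empty bounded intervals of the form $[s,s')$;
\item for $e=1,2$, a partition of $I_e$ into consecutive intervals $I_e(s)$ of the same form, indexed in increasing order by $s\in G_e$;
\item an interior point $\alpha_e(s)$ of each $I_e(s)$, and an interior point $w$ of $Z$.
\end{itemize}
The partitions define the \emph{cell map} $\gamma:\Omega\to G$.
The \emph{sample map} $\alpha:G\to\Omega$ is given by $\alpha(s,t)=(\alpha_1(s),\alpha_2(t),w)$.
For $N\in\rep G$, we let $R_\phi N$ be the extension of $\gamma^*N$ by zero to $\R^n$.
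\end{defn}

The representation $R_\phi N$ is finitely presented, and $\alpha^*R_\phi N=N$.
The data of a frame $\phi'$ are denoted $\Omega',\gamma',\alpha'$, and so on.

\begin{defn}
A representation $N\in\rep G$ is \emph{attained} if there is a morphism $g:Y\to R_\phi N$, with $Y\in\cx^\oplus$, such that $\alpha^*g$ has a section.
We call $g$ a \emph{witness}.
\end{defn}

Any two frames for $G$ differ by a reparametrization.
Since $\cx$ is invariant, an attained representation has a witness in every frame.
This is our only use of invariance.

\begin{lem}\label{lem:lift}
Let $N$ be attained, let $Y\to M$ be an $\cx$-approximation, and let $\rho:R_\phi N\to M$ be a morphism.
Then $\alpha^*\rho:N\to\alpha^*M$ lifts to $\alpha^*Y$.
\end{lem}
\begin{proof}
For a witness $g$, lift $\rho g$ to $Y$, apply $\alpha^*$, and precompose with the section of $\alpha^*g$.
\end{proof}

\begin{lem}\label{lem:push}
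Projective representations of grids are attained.
If $N\in\rep G$ is attained and $f:G\to G'$ is a grid map, then $f_!N$ is attained.
\end{lem}
\begin{proof}
If $N$ is projective, then any approximation of $R_\phi N$ is a witness, because it is surjective.

For the second claim, take a frame $\phi'$ for $G'$.
Choose a frame $\phi$ for $G$ with the same $Z$ and $w$, and the same right endpoints of $I_1$ and $I_2$.
Since $f_e$ is monotone, we can arrange that, for each $s\in G_e$, both the left endpoint of $I_e(s)$ and the point $\alpha_e(s)$ lie in $I'_e(f_es)$, to the left of $\alpha'_e(f_es)$.

Then $\Omega$ is an upset of $\Omega'$, and $f\gamma\leq\gamma'$ on $\Omega$.
So the unit $N\to f^*f_!N$ induces a morphism $\rho:R_\phi N\to R_{\phi'}f_!N$.
Moreover $\alpha(q)\leq\alpha'(fq)$, and both points lie in the $\phi'$-cell of $fq$.

Let $g:Y\to R_\phi N$ be a witness, with section $N\to\alpha^*Y$.
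The composite $N\to\alpha^*Y\to f^*(\alpha')^*Y$ is adjoint to a morphism $\sigma:f_!N\to(\alpha')^*Y$.
The morphism $(\alpha')^*(\rho g)\circ\sigma$ is adjoint to the unit, so it is the identity.
Thus $\rho g$ is a witness.
\end{proof}

\subsection{Crossing a curved boundary}\label{sec:crossing}
Let $v=(v_1,v_2)\in G$, let $\iota:G\setminus\{v\}\to G$ be the inclusion, and define
\[
T_vN=\iota_!\,\iota^*N.
\]
The counit $\theta:T_vN\to N$ is an isomorphism away from $v$, where we treat it as the identity, and $(T_vN)(v)=\colim_{q<v}N(q)$.

Fix $N$, $v$, and a box $B$.
Choose a frame $\phi$ such that $B$ lies in the interior of the cell of $v$.
For an upset $U\subseteq\R^n$, define a representation $M(U)$ by
\[
M(U)(p)=\begin{cases}(R_\phi N)(p)&\text{if }p\in U,\\ (R_\phi T_vN)(p)&\text{if }p\notin U,\end{cases}
\]
using $\theta$ in the structure maps that enter $U$.

\begin{lem}\label{lem:test}
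The representation $M(U)$ has a presentation by upsets of the forms $\us p$ and $U\cap\us p$, whose number does not depend on $U$.
\end{lem}
\begin{proof}
Let $H\subseteq\R^n$ be the finite product of chains formed by the endpoints of the intervals of $\phi$.
For $p\geq\min H$, let $\lfloor p\rfloor$ be the largest element of $H$ below $p$.
The restriction of $R_\phi\theta$ to $H$ is a representation of $H\times\{0<1\}$.
Pulling it back along $p\mapsto(\lfloor p\rfloor,1_U(p))$ and extending by zero gives $M(U)$.
Apply the same exact functor to a projective presentation.
\end{proof}

\begin{prop}\label{prop:toggle}
Let $N$ be attained, and let $Y\to M(U)$ be an $\cx$-approximation with $Y$ of size $h$.
If $U$ has a thick ladder in $B$ of length at least $6(h|G_2|+1)$, then $T_vN$ is attained.
\end{prop}
\begin{proof}
\emph{Step 1: a part of the ladder on which $Y$ does not change.}
Let $z\ll z'$ be given by the thick ladder, and choose $w$ with $z\ll w\ll z'$.
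For each $t\in G_2\setminus\{v_2\}$, apply Lemma~\ref{lem:breaks} to the chain of points $(x_l,\alpha_2(t),w)$.
At most $h|G_2|$ of the steps from $l$ to $l+1$ give a non-invertible map for some $t$.
So there is a block of six consecutive indices containing no such step.
Renumbering them $1,\dots,6$, we get that
\begin{equation}\label{eq:iso}
Y(x_1,\alpha_2(t),w)\longrightarrow Y(x_6,\alpha_2(t),w)\quad\text{is invertible for all }t\neq v_2.
\end{equation}
From the ladder we need only that
\begin{equation}\label{eq:sides}
(x_5,y_5,z)\in U\qquad\text{and}\qquad(x_2,y_3,z')\notin U.
\end{equation}

\smallskip\noindent\emph{Step 2: two frames.}
We modify $\phi$ in two ways, shrinking the cell of $v$ so that it lies on one side of the boundary of $U$.
When an endpoint of $I_e(v_e)$ is moved, the adjacent interval is extended accordingly; if there is none, $I_e$ shrinks.
\begin{itemize}
\item To get $\phi'$, move the left endpoints of $I_1(v_1)$ and $I_2(v_2)$ to $x_5$ and $y_5$, and the lower corner of $Z$ to $z$.
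Put $\alpha'_1(v_1)=x_6$ and $\alpha'_2(v_2)=y_4$.
\item To get $\phi''$, move the right endpoints of $I_1(v_1)$ and $I_2(v_2)$ to $x_2$ and $y_3$, and the upper corner of $Z$ to $z'$.
Put $\alpha''_1(v_1)=x_1$ and $\alpha''_2(v_2)=y_4$.
\end{itemize}
Both frames use the point $w$ of Step 1, and keep the points $\alpha_e(s)$ for $s\neq v_e$.
The set $\Omega'$ is an upset of $\Omega$ on which $\gamma'\leq\gamma$, and $\Omega''$ is a downset of $\Omega$ on which $\gamma\leq\gamma''$.
By \eqref{eq:sides}, the $\phi'$-cell of $v$ is contained in $U$, and the $\phi''$-cell of $v$ is disjoint from $U$.

\smallskip\noindent\emph{Step 3: comparison morphisms.}
Let $\hat G$ be obtained from $G$ by replacing $v$ with two elements $v^-<v^+$, each related to the other elements as $v$ is.
The morphism $\theta$ defines $L\in\rep\hat G$, which restricts to $T_vN$ on $\hat G\setminus\{v^+\}$ and to $N$ on $\hat G\setminus\{v^-\}$.

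Lift $\gamma',\gamma,\gamma''$ to monotone maps $\mu',\mu,\mu''$ with values in $\hat G$, as follows.
On the respective cell of $v$, the map $\mu'$ takes the value $v^+$, the map $\mu''$ takes the value $v^-$, and $\mu$ takes the value $v^+$ on $U$ and $v^-$ off $U$.
The three pullbacks of $L$, extended by zero, are $R_{\phi'}N$, $M(U)$, and $R_{\phi''}T_vN$.
By Step 2, we have $\mu'\leq\mu$ on $\Omega'$ and $\mu\leq\mu''$ on $\Omega''$.
The structure maps of $L$ therefore give morphisms
\[
R_{\phi'}N\xrightarrow{\ \rho'\ }M(U)\xrightarrow{\ \rho''\ }R_{\phi''}T_vN.
\]
For every $q\in G$, the points $\alpha''(q)\leq\alpha'(q)$ lie in the $\phi$-cell of $q$.
Hence $(\alpha')^*\rho'$ and $(\alpha'')^*\rho''$ are identities.

\smallskip\noindent\emph{Step 4: transporting a section.}
Lemma~\ref{lem:lift}, applied to $\rho'$, gives a section of $(\alpha')^*Y\to(\alpha')^*M(U)=N$.
The natural map $(\alpha'')^*Y\to(\alpha')^*Y$ is invertible on $G\setminus\{v\}$: it is the identity off the column of $v$, and \eqref{eq:iso} applies to the rest of that column.
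The corresponding map for $M(U)$ is the identity on $G\setminus\{v\}$.
So we obtain a section
\[
\iota^*N\longrightarrow\iota^*(\alpha'')^*Y
\]
of the map to $\iota^*(\alpha'')^*M(U)=\iota^*N$.

Its adjoint is a morphism $T_vN\to(\alpha'')^*Y$.
The composite with $(\alpha'')^*Y\to T_vN$ is the identity on $G\setminus\{v\}$, and hence everywhere, by adjunction.
Thus $Y\to M(U)\to R_{\phi''}T_vN$ is a witness.
\end{proof}

\section{Wildness of approximating classes}\label{sec:wildness}

We first prove the following result, and then deduce the remaining statements of the introduction.

\begin{prop}\label{prop:wild}
If $T_vN$ is attained for every attained representation $N$ of a grid and every vertex $v$, then $\cx$ is wild.
\end{prop}

We assume its hypothesis throughout Sections~\ref{sec:plane} and~\ref{sec:preimages}.

\subsection{Finite subsets of the plane}\label{sec:plane}
For a finite subset $P\subseteq\R^2$, call $N\in\rep P$ \emph{attained} if its left Kan extension to a grid $G_1\times G_2\subseteq\R^2$ containing $P$ is attained.
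Between any two such grids there is a grid map fixing $P$, so by Lemma~\ref{lem:push} the choice of grid does not matter.

\begin{lem}\label{lem:plane}
Let $f:P\to P'$ be a map of finite subsets of $\R^2$ that is the restriction of a product of monotone maps.
Then $f_!$ and $f^*$ preserve attained representations.
\end{lem}
\begin{proof}
For $f_!$, this follows from Lemma~\ref{lem:push}.

For $f^*$, let $N\in\rep P'$ be attained, and suppose first that $f$ is an inclusion.
Let $N_0$ be the left Kan extension of $N$ to a grid $G\supseteq P'$.
List the elements $q_1,\dots,q_m$ of $G\setminus P$ in an order extending that of $G$, and put $N_k=T_{q_k}N_{k-1}$.
Then $N_m$ is attained, and $N_m|_P=N|_P$.

Let $L$ be the left Kan extension of $N|_P$ to $G$.
The canonical morphism $L\to N_m$ is invertible on $P$.
At $q_k$, each of $L$ and $N_m$ is the colimit of its restriction to $\{q<q_k\}$.
For $L$ this holds because $q_k\notin P$, and for $N_m$ because it agrees with $N_k$ on $\ds{q_k}$.
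By induction on $k$, we get $L\cong N_m$, so $N|_P$ is attained.

For general $f$, the case of inclusions lets us assume that $P'=f(P)$.
Then $f$ extends to a surjective grid map $G\to G'$ between the smallest grids containing $P$ and $P'$.
Sending each element of $G'$ to the least element of its fiber gives a grid map $\ell$ that is left adjoint to $f$, so $f^*\cong\ell_!$ on $\rep G'$.
Apply Lemma~\ref{lem:push} to $\ell$, and then restrict from $G$ to $P$.
\end{proof}

\subsection{Adjoining preimages}\label{sec:preimages}
Let $u<w$ be a marked relation of $Q$.
Let $Q_w=Q\sqcup\{t\}$ be the poset whose only new relation is $t<w$.
Extend $N\in\rep Q$ to $N^+\in\rep Q_w$ by $N^+(t)=N(w)$, with the identity as the new structure map.
Define $E_{uw}N$ to be the left Kan extension of $N^+$ along the map $Q_w\to Q$ that fixes $Q$ and sends $t$ to $u$.

By adjunction, a morphism $E_{uw}N\to Z$ is the same as a morphism $g:N\to Z$ together with a lift of $g_w:N(w)\to Z(w)$ to $Z(u)$.
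In particular, there is a canonical morphism $N\to E_{uw}N$, with the following properties:
\begin{enumerate}
\item[(E1)] The image of $N(w)$ in $(E_{uw}N)(w)$ is contained in the image of $(E_{uw}N)(u)$.
\item[(E2)] Every morphism $N\to\Phi(V)$ extends to $E_{uw}N$.
\end{enumerate}

\begin{lem}\label{lem:preimages}
If $N\in\rep Q$ is attained and $u<w$ is marked, then $E_{uw}N$ is attained.
\end{lem}
\begin{proof}
We realize $t$ as an eighth point of the plane, and move it parallel to the axes.
Suppose that $t$ crosses the horizontal or vertical line through a point $q\in Q$, away from $q$.
Let $P_-$, $P_0$, and $P_+$ be the configurations just before, at, and just after the crossing.
Lemma~\ref{lem:plane} applies to both bijections $P_\pm\to P_0$.
So extending from $P_-$ to $P_0$ and then restricting to $P_+$ preserves attained representations.

As a poset, $P_0$ agrees with whichever of $P_\pm$ has $t$ and $q$ comparable.
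If the crossing destroys a relation, the operation thus forgets the corresponding structure map.
If it creates a relation, the operation is left Kan extension along $P_-\to P_+$.

We use the following paths, each going first left and then down.
\[
\begin{array}{c|c|c|c}
u<w&\text{path of }t&\text{destroys}&\text{then creates}\\ \hline
a<c&(2.5,6.5)\to(0.5,6.5)\to(0.5,5.5)&b,a<t&t<d\\
b'<d&(5.5,5.5)\to(3.5,5.5)\to(3.5,2.5)&a',b',a,b<t&t<c'
\end{array}
\]
At the initial position, Lemma~\ref{lem:plane} applies to the map $Q\cup\{t\}\to Q$ sending $t$ to $w$, and we pull back $N$ along it.
Once the listed relations are destroyed, the poset is $Q_w$ and the representation is $N^+$.
The last crossing is a left Kan extension.
At the final position, Lemma~\ref{lem:plane} applies to the map sending $t$ to $u$, and left Kan extension along it gives $E_{uw}N$.

The relations $a'<c'$ and $b<d$ are treated by reflecting these paths in the diagonal.
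\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wild}]
Let $V$ be a finite-dimensional $\free$-module.
Let $G=\{1,\dots,7\}^2$, and choose a frame $\phi$ with sample map $(s,t)\mapsto(s,t,0)$.
Let $L$ be the left Kan extension of $\Phi(V)$ to $G$, and take an $\cx$-approximation $Y\to R_\phi L$.
It restricts to a morphism $\pi:Y|_Q\to\Phi(V)$.
By Lemma~\ref{lem:lift}, every morphism from an attained representation of $Q$ to $\Phi(V)$ lifts along $\pi$.
We show that $\Psi(\pi):\Psi(Y|_Q)\to V$ is surjective.

Let $N_0=\K_{\{d\}}\in\rep Q$, which is projective and hence attained.
Form a sequence $N_0\to N_1\to\cdots$ by applying the four functors $E_{uw}$ in cyclic order.
Each $N_k$ is attained, by Lemma~\ref{lem:preimages}.
By (E1), the marked maps of $N_\infty=\colim_k N_k$ are surjective.

Let $\nu\in V$.
By (E2), the morphism $N_0\to\Phi(V)$ sending $1$ to $\nu$ extends to compatible morphisms $g_k:N_k\to\Phi(V)$.
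The lifts of $g_k$ along $\pi$ form a non-empty, finite-dimensional affine space $A_k$, and precomposition gives affine maps $A_{k+1}\to A_k$.
For each $k$, the images of the $A_l$ in $A_k$ stabilize as $l\to\infty$, by finite dimensionality.
The stable images are non-empty and surject onto one another, so $\lim_k A_k\neq\emptyset$.

We obtain a morphism $N_\infty\to Y|_Q$ lifting all the $g_k$.
Its image has surjective marked maps, so it lies in $t(Y|_Q)$.
Hence $\nu$ is the image of an element of $t(Y|_Q)(d)$, and therefore of an element of $\Psi(Y|_Q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wild} and consequences}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
By Lemma~\ref{lem:ladder}, some $U\in\cu$ has thick ladders of every length in a box $B$, in coordinates $i,j$.
Since $\rep\R^n\subseteq\rep_\cu$, the standing assumptions of Section~\ref{sec:attained} hold.
Let $N$ be an attained representation of a grid, and let $v$ be a vertex.
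By Lemma~\ref{lem:test}, the corresponding representation $M(U)$ lies in $\rep_\cu$, so it has an $\cx$-approximation.
The domain of this approximation has finite size, so $T_vN$ is attained, by Proposition~\ref{prop:toggle}.
Proposition~\ref{prop:wild} now shows that $\cx$ is wild.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The category consists of m-tame representations.
It contains $\rep_\cu$ for the family $\cu$ of closed piecewise linear upsets, and this family contains $\{x+y\geq0\}$.
The projectives form an invariant class, and an admissible epimorphism from a projective is an approximation by that class.
So Theorem~\ref{thm:wild} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Theorem~\ref{thm:spread}(1) shows that (1) implies (2).
The spread representations are m-tame and form an invariant class, which is not wild by Lemma~\ref{lem:wild}(1).
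So (2) implies (3).

Assume (3), and let $U\in\cu$ be generated by a compact subset of a box $B$.
Then $U$ is closed, so $U\cap B$ is rectilinear, by Theorem~\ref{thm:wild}.
Being compact, $U\cap B$ is a finite union of boxes, and their least corners generate $U$.
Hence $\K_U$ is finitely presented, and (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
By Proposition~\ref{prop:wild}, there are a grid $G$, an attained $N\in\rep G$, and a vertex $v$ such that $T_vN$ is not attained.
Use these data and $B=[0,1]^n$ in Section~\ref{sec:crossing}.
Let $U_r$ be generated by the points $(k/r,1-k/r,0)$ with $0\leq k\leq r$, and set $M_r=M(U_r)$.
By Lemma~\ref{lem:test}, the $M_r$ are finitely presented and of bounded size.

The numbers $x_l=l/r$ and $y_k=1-k/r$, with $z=0$, form a thick ladder of length $r$ for $U_r$.
By Proposition~\ref{prop:toggle}, the size $h$ of the domain of any approximation of $M_r$ satisfies $r<6(h|G_2|+1)$.
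So we may take $c=1/(6|G_2|)$.
\end{proof}

\appendix
\section{Technical results about upsets}\label{sec:appendix}

\begin{lem}\label{lem:ladder-box}
Let $U$ be an upset and $B$ a box.
If $U\cap B$ is not rectilinear, then, for some coordinates $i\neq j$, the upset $U$ has ladders of every length in $B$.
\end{lem}
\begin{proof}
The slices of $U\cap B$ perpendicular to a given axis form an increasing family of sets.
Suppose that each of these $n$ families is finite.
Then each side of $B$ is partitioned into finitely many intervals on which the slice is constant, and $U\cap B$ is a union of products of these intervals.
So one family is infinite, say that of the first axis.

Take a strictly monotone sequence of values of the first coordinate with distinct slices, and group its terms in consecutive pairs.
This gives points $p_k\in B\setminus U$ and $p'_k\in B\cap U$ that differ only in the first coordinate, such that the segments $[p_k,p'_k]$ have disjoint projections to the first axis.
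Pass to a subsequence along which each coordinate of $p_k$ is constant or strictly monotone.
Index it by $\Lambda=\N$ or $\Lambda=-\N$, so that the first coordinate is increasing.
Let $I$ and $J$ be the sets of strictly increasing and strictly decreasing coordinates.
The set $J$ is non-empty, since otherwise $p_l\geq p'_k$ for $l>k$.

For an injection $\kappa:I\cup J\to\Lambda$, let $p_\kappa\in B$ be the point whose $e$th coordinate is that of $p_{\kappa(e)}$ for $e\in I\cup J$, and whose other coordinates have their constant values.
If all of $\kappa(I)$ precedes $\kappa(J)$, then $p_\kappa\leq p_k$ for $k=\max\kappa(I)$, so $p_\kappa\notin U$.
If all of $\kappa(J)$ precedes $\kappa(I)$, then $p_\kappa\geq p'_k$ for $k=\max\kappa(J)$, so $p_\kappa\in U$.

By Ramsey's theorem, after replacing $\Lambda$ by an infinite subset, membership of $p_\kappa$ in $U$ depends only on the total order that $\kappa$ induces on $I\cup J$.
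We can pass from an order of the first kind to one of the second by repeatedly moving an element of $I$ past the element of $J$ immediately after it.
At some step, involving $i\in I$ and $j\in J$, the point enters $U$.

Given $r$, choose indices $\lambda_1<\cdots<\lambda_{2r}$, together with indices below $\lambda_1$ or above $\lambda_{2r}$ for the other elements of $I\cup J$, as prescribed by the order at that step.
The latter indices determine $z$.
Let $x_l$ be the $i$th coordinate of $p_{\lambda_{2l}}$, and let $y_k$ be the $j$th coordinate of $p_{\lambda_{2k-1}}$.
Then $(x_l,y_k,z)\in U$ if and only if $2k-1<2l$, that is, if and only if $k\leq l$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
The first claim is Lemma~\ref{lem:ladder-box}.
For the second, take a ladder for the upset $\overline U$.
Its points outside $\overline U$ remain outside under small perturbations, while $p\in\overline U$ and $p\ll p'$ imply $p'\in U$.
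Add a small $\eta>0$ to each $x_l$, each $y_k$, and each coordinate of $z$, and obtain $z'$ by adding $\eta$ to each coordinate of $z$ once more.
This is a thick ladder for $U$ in a fixed, slightly larger box.
\end{proof}

\end{document}
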